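\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{Example}{Example}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\Symb}{\overline{\operatorname{Sym}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hth}{\widehat\theta}

\title{Nested Bethe Vectors by Normal Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Tarasov--Varchenko formulae for off-shell nested
Bethe vectors. The Bethe vector is identified with one coefficient of a product
in the Zamolodchikov--Faddeev algebra, and the formulae are obtained by putting
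this product in normal order. The same argument serves the Yangian and the
quantum affine algebra.
\end{abstract}

\section*{Introduction}

In this paper we give a new proof of the main results of Tarasov and
Varchenko~\cite{TV}. These are two recursions in $N$ for vector-valued weight
functions, or off-shell nested Bethe vectors, in evaluation modules over
$Y(\gl_N)$ and $U_q(\widetilde{\gl_N})$. We also prove the formula for tensor
products that accompanies them.

Nested Bethe vectors go back to Kulish and Reshetikhin~\cite{KR}. Their
definition as a trace and the tensor product formula are due to~\cite{TV1}.
The proof of the recursions in~\cite{TV} is an induction on $N$. It uses the
tensor product formula, proved by another induction, and symmetrization
identities, proved by iterated partial fractions. Kosmakov and
Tarasov~\cite{KT1,KT2} extended the rational recursions to all subalgebras
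$\gl_m\oplus\gl_{N-m}$, again by way of tensor products with vector
representations. A different proof, through Drinfeld currents and their
projections, was found by Khoroshkin and Pakuliak~\cite{KP} and by Oskin,
Pakuliak and Silantyev~\cite{OPS}. It applies to every weight singular vector,
see also~\cite{PRS}. Recursions that add one variable at a time are given
in~\cite{HLPRS,LP,LPR}.

Our starting point is that the weight function is a minor. Quantum minors are
the matrix coefficients of the coaction on a quantum exterior algebra~\cite{M}.
If the exterior algebra is replaced by the Zamolodchikov--Faddeev
algebra~\cite{ZZ,F} with its basis of normally ordered monomials, then one of
the matrix coefficients is exactly the weight function. Its symmetry is then
evident, the recursion is a Laplace expansion, and the tensor product formula is
the Cauchy--Binet formula. All coefficients are products read off from one
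two-term commutation rule. There is no induction on $N$, the recursions do not
depend on the tensor product formula, and no currents are needed. The only
identity for rational functions is the classical formula~\eqref{k!}, and it is
used only to rewrite the answer in the notation of~\cite{TV}.

Several ingredients are borrowed. The triangular basis of normal monomials is a
version of the $F$-basis of~\cite{MS,ABFR}, used here in the auxiliary space
rather than in the quantum space. Lemma~\ref{block} is the standard computation
of the algebraic Bethe ansatz~\cite{KBI}. Normal ordering for the same
commutation rule, satisfied by a row of the $L$-operator, is studied
in~\cite{GMS} by means of known formulae for weight functions. The chains of
variables in Section~\ref{s:rec} also occur in the one-variable recursions
cited above, and the symmetry reversing the order of indices is used
in~\cite{PRS}. For a geometric treatment of Bethe vectors as matrix elements of
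$R$-matrices see~\cite{AO}. No result of these papers is assumed below.

Sections~\ref{s:not} and~\ref{s:wf} contain the definitions, and
Section~\ref{s:form} states the theorems. In Section~\ref{s:min} we identify
weight functions with minors. The theorems are proved in Sections~\ref{s:rec}
and~\ref{s:ten}. The rational and trigonometric cases are treated together
throughout.

\section{Basic notation}\label{s:not}

Let $N\geqslant2$, and let $E_{ab}$ be the $N\times N$ matrix units.
Superscripts in parentheses indicate tensor factors. The two cases are specified
by the following data:
\[
\begin{array}{llll}
\text{rational:}& q=1,\ h=\pm1,& \gamma(u)=h,&
f(u,w)=\dfrac{u-w+h}{u-w},\\[2.5ex]
\text{trigonometric:}& q\ne0,\pm1,& \gamma(u)=(q-q^{-1})u,&
f(u,w)=\dfrac{qu-q^{-1}w}{u-w}.
\end{array}
\]
The usual choice is $h=1$. The value $h=-1$ is needed only in the proof of
Theorem~\ref{first}. In both cases the $R$-matrix is
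\[
R(u,w)=1+\sum_{a,b=1}^N g_{ab}(u,w)\,E_{ab}\otimes E_{ba},\qquad
g_{ab}(u,w)=
\begin{cases}
\gamma(u)/(u-w),&a<b,\\
f(u,w)-1,&a=b,\\
\gamma(w)/(u-w),&a>b.
\end{cases}
\]
In the notation of~\cite{TV} it equals $R(u-w)/(u-w)$ or $R_q(u/w)/(u/w-1)$.
The matrix $S(u,w)=R(u,w)/f(u,w)$ obeys the inversion and Yang--Baxter relations
\begin{equation}\label{YB}
\begin{gathered}
S^{(12)}(u,w)\,S^{(21)}(w,u)=1,\\
S^{(12)}(u,w)\,S^{(13)}(u,y)\,S^{(23)}(w,y)=
S^{(23)}(w,y)\,S^{(13)}(u,y)\,S^{(12)}(u,w).
\end{gathered}
\end{equation}

A set of variables in place of an argument means the product over that set.
For example, $f(U,U')=\prod_{u\in U}\prod_{w\in U'}f(u,w)$. Put
$[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, $[k]!=[1]\cdots[k]$, and
\[
W(u_1,\dots,u_k)=\prod_{i<j}f(u_j,u_i).
\]
Then
\begin{equation}\label{k!}
\sum_{\sigma\in S_k}W(u_{\sigma_1},\dots,u_{\sigma_k})=[k]!\,.
\end{equation}
Indeed, the sum times $\prod_{i<j}(u_j-u_i)$ is a skew-symmetric polynomial of
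degree at most $k(k-1)/2$, so the sum is a constant. In the limit
$1\ll u_1\ll\dots\ll u_k$ it becomes
$\sum_\sigma q^{k(k-1)/2-2\ell(\sigma)}=[k]!$, where $\ell(\sigma)$ is the
number of inversions.

\section{Weight functions}\label{s:wf}

In the rational case let $\mathcal A$ be the Yangian $Y(\gl_N)$, with generating
matrix $T(u)=\sum E_{ab}\otimes T_{ab}(u)$. In the trigonometric case let
$\mathcal A=U_q^-(\widetilde{\gl_N})$ be the subalgebra of the quantum loop
algebra generated by the matrix $L^-(u)$ of~\cite{TV}, and write $T(u)=L^-(u)$.
The entries $T_{ab}(u)$ are power series in $u^{-1}$ satisfying
\begin{equation}\label{RTT}
R^{(12)}(u,w)\,T^{(1)}(u)\,T^{(2)}(w)=T^{(2)}(w)\,T^{(1)}(u)\,R^{(12)}(u,w),
\end{equation}
that is,
\begin{equation}\label{TT}
[T_{ab}(u),T_{cd}(w)]=g_{db}(u,w)\,T_{cb}(w)T_{ad}(u)
-g_{ac}(u,w)\,T_{cb}(u)T_{ad}(w).
\end{equation}
The coproduct is $\Delta T_{ab}(u)=\sum_cT_{cb}(u)\otimes T_{ac}(u)$. We allow
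series to be divided by nonzero polynomials in the variables. This is harmless,
since such polynomials are not zero divisors.

A vector $v$ in an $\mathcal A$-module is \emph{weight singular} if
$T_{ab}(u)v=0$ for $a>b$ and $T_{aa}(u)v=\lambda_a(u)v$ for some scalar series
$\lambda_a(u)$. Put $\mu_a(u)=\gamma(u)\lambda_a(u)$.

\begin{lem}\label{vac}
Let $v$ be weight singular, and let
$v'=T_{c_1d_1}(w_1)\cdots T_{c_md_m}(w_m)v$ with all $c_i,d_i<k$. Then
$T_{ab}(u)v'=\delta_{ab}\lambda_k(u)v'$ whenever $b\leqslant k\leqslant a$.
\end{lem}

\begin{proof}
Use induction on $m$. If the claim holds for $v'$ and $c,d<k$, then the series
$T_{ad}$ annihilates $v'$. Hence so does the commutator~\eqref{TT}, and the
claim holds for $T_{cd}(w)v'$.
\end{proof}

Let $V$ be a module over $\gl_N$ or $U_q(\gl_N)$, and let $v\in V$ be a singular
vector of weight $(\Lambda^1,\dots,\Lambda^N)$. By the definition of the
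\emph{evaluation module} $V(x)$, the vector $v$ is weight singular in $V(x)$, and
\begin{equation}\label{ev}
T_{ab}(u)\ \text{ acts as }\ \kappa(u)\,e_{ba},\qquad a<b.
\end{equation}
In the rational case the $e_{ba}$ are the standard generators of $\gl_N$, and
\[
\kappa(u)=\frac1{u-x},\qquad \mu_a(u)=\frac{u-x+\Lambda^a}{u-x}.
\]
In the trigonometric case $e_{ba}$ denotes the element
$\check e_{ba}=\hat k_a\hat e_{ba}$ in the notation of~\cite{TV}, and
\[
\kappa(u)=q-q^{-1},\qquad
\mu_a(u)=(q-q^{-1})\bigl(q^{\Lambda^a}u-q^{-\Lambda^a}x\bigr).
\]
Nothing else about evaluation modules will be used.

Given nonnegative integers $\xi^1,\dots,\xi^{N-1}$, take variables
$t=(t^1,\dots,t^{N-1})$, where $t^a=(t^a_1,\dots,t^a_{\xi^a})$. The variables
$t^a_i$ are said to have \emph{type} $a$. List all the variables as
$u_1,\dots,u_n$, in the order $t^1_1,\dots,t^1_{\xi^1},t^2_1,\dots$, and put
\[
\mathbb R=\prod_{i<j}R^{(ji)}(u_j,u_i),\qquad
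\mathbb E=E_{21}^{\otimes\xi^1}\otimes\dots\otimes E_{N,N-1}^{\otimes\xi^{N-1}},
\]
with the pairs $(i,j)$ increasing lexicographically from left to right. Define
\begin{equation}\label{B}
\B(t)=\prod_{a=1}^{N-1}W(t^a)^{-1}\;
\tr\bigl(T^{(1)}(u_1)\cdots T^{(n)}(u_n)\,\mathbb R\,\mathbb E\bigr),
\end{equation}
the trace being taken over $(\mathbb C^N)^{\otimes n}$. This is the series
$\B_\xi(t)$ of~\cite{TV}, with the same normalization. For a weight singular
vector $v$, the expression $\B(t)v$ is the \emph{weight function}. For a
subcollection $r$ of $t$, whose variables keep their types, $\B(r)$ is defined
in the same way.

Let $\phi\colon T_{ab}(u)\mapsto T_{ab}(u)$ and
$\psi\colon T_{ab}(u)\mapsto T_{a+1,b+1}(u)$ be the two embeddings of the algebra
for $\gl_{N-1}$ into $\mathcal A$. The $R$-matrix preserves the tensor square of
the span of the first, or the last, $N-1$ basis vectors, and restricts there to
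the $R$-matrix for $\gl_{N-1}$. Therefore
\begin{equation}\label{emb}
\begin{aligned}
\B(r)&=\phi\bigl(\B^{\langle N-1\rangle}(r^1,\dots,r^{N-2})\bigr)
&&\text{if } r^{N-1}=\varnothing,\\
\B(r)&=\psi\bigl(\B^{\langle N-1\rangle}(r^2,\dots,r^{N-1})\bigr)
&&\text{if } r^{1}=\varnothing,
\end{aligned}
\end{equation}
where $\B^{\langle N-1\rangle}$ is the series~\eqref{B} for $\gl_{N-1}$, and
$\B^{\langle1\rangle}=1$.

\section{Combinatorial formulae for weight functions}\label{s:form}

Write $\Symb\,G(t)$ for the sum of $G(t)\prod_aW(t^a)$ over all permutations of
the variables that preserve types. Let $t_{[\eta]}$ consist of the first $\eta^a$
variables of each type $a$, and let $t_{(\eta,\xi]}$ consist of the others. In
every subcollection the variables of each type are numbered from~$1$.

For a collection $s$ with $\eta^a$ variables of type $a$, put
\begin{align*}
X(s)&=\prod_{a=1}^{N-2}\prod_{j=1}^{\eta^a}\biggl(\frac1{s^{a+1}_j-s^a_j}
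\prod_{i<j}f(s^{a+1}_i,s^a_j)\biggr)
&&\text{if }\eta^1\leqslant\dots\leqslant\eta^{N-1},\\
Y(s)&=\prod_{a=2}^{N-1}\prod_{j=1}^{\eta^a}
\biggl(\frac1{s^a_j-s^{a-1}_{j+\eta^{a-1}-\eta^a}}
\prod_{i<j}f\bigl(s^a_i,s^{a-1}_{j+\eta^{a-1}-\eta^a}\bigr)\biggr)
&&\text{if }\eta^1\geqslant\dots\geqslant\eta^{N-1}.
\end{align*}
For any two collections, put $Z(r;s)=\prod_{a=1}^{N-2}f(r^{a+1},s^a)$. All sums
over $\eta$ below run over integers $0\leqslant\eta^a\leqslant\xi^a$,
$a=1,\dots,N-1$, subject to the conditions stated.

\begin{thm}[{\cite[Theorems 3.1 and 6.2]{TV}}]\label{last}
For a singular vector $v\in V$, the weight function in $V(x)$ is
\begin{multline*}
\B(t)v=\kappa(t^{N-1})\sum_\eta\frac1{[\eta^1]!}\prod_{a=1}^{N-2}
\frac{q^{\eta^a(\eta^a-\eta^{a+1})}}{[\xi^a-\eta^a]!\,[\eta^{a+1}-\eta^a]!}\;
\Symb\biggl[X(s)\,Z(r;s)\prod_{a=1}^{N-2}\mu_{a+1}(s^a)\\
\times e_{N,N-1}^{\eta^{N-1}-\eta^{N-2}}\cdots e_{N2}^{\eta^2-\eta^1}
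e_{N1}^{\eta^1}\,
\phi\bigl(\B^{\langle N-1\rangle}(r^1,\dots,r^{N-2})\bigr)v\biggr],
\end{multline*}
where $\eta^1\leqslant\dots\leqslant\eta^{N-1}=\xi^{N-1}$, $r=t_{[\xi-\eta]}$
and $s=t_{(\xi-\eta,\xi]}$.
\end{thm}

\begin{thm}[{\cite[Theorems 3.3 and 6.4]{TV}}]\label{first}
For a singular vector $v\in V$, the weight function in $V(x)$ is
\begin{multline*}
\B(t)v=\kappa(t^1)\sum_\eta\frac1{[\eta^{N-1}]!}\prod_{a=2}^{N-1}
\frac{q^{\eta^a(\eta^{a-1}-\eta^a)}}{[\xi^a-\eta^a]!\,[\eta^{a-1}-\eta^a]!}\;
\Symb\biggl[Y(s)\,Z(s;r)\prod_{a=2}^{N-1}\mu_a(s^a)\\
\times e_{21}^{\eta^1-\eta^2}e_{31}^{\eta^2-\eta^3}\cdots e_{N1}^{\eta^{N-1}}\,
\psi\bigl(\B^{\langle N-1\rangle}(r^2,\dots,r^{N-1})\bigr)v\biggr],
\end{multline*}
where $\xi^1=\eta^1\geqslant\dots\geqslant\eta^{N-1}$, $s=t_{[\eta]}$ and
$r=t_{(\eta,\xi]}$.
\end{thm}

\begin{thm}[{\cite{TV1}, \cite[Theorems 3.5 and 6.6]{TV}}]\label{tensor}
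Let $v'$ and $v''$ be weight singular vectors in two $\mathcal A$-modules, with
eigenvalues $\lambda'_a(u)$ and $\lambda''_a(u)$. Then
\[
\B(t)(v'\otimes v'')=\sum_\eta\prod_{a=1}^{N-1}
\frac1{[\eta^a]!\,[\xi^a-\eta^a]!}\;
\Symb\biggl[Z(r;s)\prod_{a=1}^{N-1}\lambda'_{a+1}(s^a)\,\lambda''_a(r^a)\;
\B(r)v'\otimes\B(s)v''\biggr],
\]
where $r=t_{[\eta]}$ and $s=t_{(\eta,\xi]}$.
\end{thm}

The closed formulae of~\cite{TV} for evaluation modules and their tensor
products (Corollaries 3.2, 3.4, 3.6, 6.3, 6.5 and 6.7 there) are the iterations
of these three theorems.

\begin{rem}
At a root of unity the factorials may vanish. As in~\cite{TV}, they are then to
be cancelled in the scalar coefficients before $q$ is specialized. Our proofs
first give the cancelled forms \eqref{univ} and~\eqref{cop}, which hold for
every $q$.
\end{rem}

\begin{rem}
We have corrected evident misprints in \cite[Section 6]{TV}. The subscripts of
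$\hat e$ are transposed there in the definitions of $\check e_{ba}$ and of a
singular vector, and the two eigenvalue factors in Theorem~6.6 are interchanged.
\end{rem}

\section{Weight functions as minors}\label{s:min}

Let $\Theta$ be the algebra over $\mathbb C(t)$ generated by the \emph{letters}
$\theta_a(u)$, where $1\leqslant a\leqslant N$ and $u\in t$, with the relations
\begin{equation}\label{ZF}
\theta^{(1)}(u)\,\theta^{(2)}(w)=\theta^{(2)}(w)\,\theta^{(1)}(u)\,S^{(12)}(u,w),
\qquad u\ne w,
\end{equation}
for the row $\theta(u)=(\theta_1(u),\dots,\theta_N(u))$. We call $a$ the
\emph{colour} and $u$ the \emph{argument} of $\theta_a(u)$. By~\eqref{ZF},
letters of the same colour commute, and
\begin{equation}\label{rule}
\theta_a(u)\,\theta_b(w)=f(w,u)\,\theta_b(w)\,\theta_a(u)
+\frac{\gamma(w)}{u-w}\,\theta_b(u)\,\theta_a(w),\qquad a<b.
\end{equation}
Thus two letters passing each other either keep their arguments or swap them.

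For $U\subset t$, let $\Theta_U$ be the span of the monomials in which each
element of $U$ occurs as an argument once, and no other argument occurs.
For any fixed enumeration $u_1,\dots,u_n$ of $U$, the monomials
\begin{equation}\label{mon}
\theta_{a_1}(u_1)\cdots\theta_{a_n}(u_n)
\end{equation}
form a basis of $\Theta_U$. Indeed, the corresponding component of the free
algebra is a direct sum of $n!$ spaces of dimension $N^n$, one for each
enumeration. Relations~\eqref{ZF} identify the summands that differ by an
adjacent transposition. By~\eqref{YB} these identifications satisfy the Coxeter
relations of $S_n$, so they are consistent.

A \emph{colouring} of $U$ is a map $K\colon U\to\{1,\dots,N\}$. It defines the
\emph{normal monomial}
\[
\theta_K=\theta_N\bigl(K^{-1}(N)\bigr)\cdots\theta_1\bigl(K^{-1}(1)\bigr),
\]
whose $N$ factors are called \emph{blocks}. To expand $\theta_a(u)\theta_K$ in
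normal monomials, move the letter of colour $a$ to the right by~\eqref{rule}
until it has passed all greater colours. We call this \emph{insertion}. It
preserves the multiset of colours. The moving letter meets the colours in weakly
decreasing order, so insertion has two further properties.
\begin{enumerate}
\item[(a)] In every resulting term, each argument $w$ of $\theta_K$ has colour
at most $K(w)$.
\item[(b)] The term without swaps has the coefficient $\prod_{K(w)>a}f(w,u)$.
In all other terms, $u$ has colour greater than $a$.
\end{enumerate}
Put $F_K=\prod f(w,u)$, the product over all pairs $u,w\in U$ with $K(u)<K(w)$.

\begin{lem}\label{basis}
The normal monomials form a basis of $\Theta_U$. If
$K(u_1)\leqslant\dots\leqslant K(u_n)$, then the coefficient of $\theta_K$
in~\eqref{mon} is $F_K$ when $a_i=K(u_i)$ for all $i$, and is zero otherwise.
\end{lem}

\begin{proof}
Identify a colouring $L$ with the sequence $(L(u_1),\dots,L(u_n))$. Insert the
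letters of~\eqref{mon} one by one, starting from the right. By~(b) and
induction, the result is the normal monomial for $(a_1,\dots,a_n)$ with the
coefficient $\prod_{i<j,\;a_i<a_j}f(u_j,u_i)$, plus a combination of normal
monomials for lexicographically greater rearrangements of this sequence. So the
transition matrix is triangular and invertible. The second claim follows, since
a nondecreasing sequence is the least of its rearrangements.
\end{proof}

\begin{lem}\label{block}
For $a<b$ and $u\notin U$,
\[
\theta_a(u)\,\theta_b(U)=f(U,u)\,\theta_b(U)\,\theta_a(u)+
\sum_{w\in U}\frac{\gamma(w)}{u-w}\,f(U\setminus w,w)\;
\theta_b(u)\,\theta_b(U\setminus w)\,\theta_a(w).
\]
\end{lem}

\begin{proof}
The first coefficient is given by~(b). To find the coefficient of the monomial
ending in $\theta_a(w)$, write $\theta_b(U)=\theta_b(w)\theta_b(U\setminus w)$.
That monomial arises only if the first step is a swap and no other step is.
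\end{proof}

Let the letters commute with $\mathcal A$, and put
\[
\hth(u)=\theta(u)T(u),\qquad\text{that is,}\qquad
\hth_b(u)=\sum_{a=1}^N\theta_a(u)\,T_{ab}(u).
\]
By~\eqref{RTT} the rows $\hth(u)$ also satisfy~\eqref{ZF}. For colourings $K,J$
of the same set, define the \emph{minor} $\T_{K,J}$, a series with coefficients
in $\mathcal A$, by
\[
\hth_J=\sum_K\theta_K\,\T_{K,J}.
\]
For instance, if $J$ is the constant colouring $N$ and
$M(u_1)\leqslant\dots\leqslant M(u_n)$, then Lemma~\ref{basis} applied to
$\hth_J=\hth_N(u_1)\cdots\hth_N(u_n)$ gives
\begin{equation}\label{col}
\T_{M,N}=F_M\;T_{M(u_1),N}(u_1)\cdots T_{M(u_n),N}(u_n).
\end{equation}

Let $I$ be the colouring of $t$ by types: $I(t^a_i)=a$.

\begin{prop}\label{minor}
We have $\B(t)=\T_{I,I+1}$. In particular, $\B(t)$ is symmetric in the variables
of each type.
\end{prop}

\begin{proof}
List the variables as in~\eqref{B}, and put
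$\mathbb S=\mathbb R/W(u_1,\dots,u_n)=\prod_{i<j}S^{(ji)}(u_j,u_i)$.
Reversing the order of the factors by~\eqref{ZF}, we get
\begin{align*}
\hth^{(n)}(u_n)\cdots\hth^{(1)}(u_1)
&=\hth^{(1)}(u_1)\cdots\hth^{(n)}(u_n)\,\mathbb S\\
&=\theta^{(1)}(u_1)\cdots\theta^{(n)}(u_n)\;
T^{(1)}(u_1)\cdots T^{(n)}(u_n)\,\mathbb S.
\end{align*}
The entry of the left side with multi-index $I+1$ is $\hth_{I+1}$. By
Lemma~\ref{basis}, $\T_{I,I+1}$ is therefore $F_I$ times the $(I,I+1)$ entry of
$T^{(1)}(u_1)\cdots T^{(n)}(u_n)\,\mathbb S$. The trace against $\mathbb E$
extracts this entry, and $W(u_1,\dots,u_n)=F_I\prod_aW(t^a)$.
\end{proof}

\begin{Example}
Let $N=3$, $t^1=(u)$ and $t^2=(w)$. In $\hth_3(w)\hth_2(u)$, only the monomials
$\theta_2(w)\theta_1(u)$ and $\theta_1(w)\theta_2(u)$ contribute to the
coefficient of $\theta_2(w)\theta_1(u)$. Hence
\[
\B(t)=T_{23}(w)T_{12}(u)+\frac{\gamma(u)}{w-u}\,T_{13}(w)T_{22}(u).
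\]
\end{Example}

The next lemma says that the matrix of minors is triangular on a weight singular
vector, and that a variable whose colour does not change can be removed.

\begin{lem}\label{red}
Let $v$ be weight singular. Then $\T_{K,J}v=0$ unless $K\leqslant J$ pointwise.
If $K(u)=J(u)=k$, then
\[
\T_{K,J}\,v=\lambda_k(u)\prod_{w:\;K(w)<k\leqslant J(w)}f(u,w)\;\T_{K',J'}\,v,
\]
where $K'$ and $J'$ are obtained by omitting $u$.
\end{lem}

\begin{proof}
Fix any variable $u$ and put $k=J(u)$. Call a monomial \emph{low} if all its
colours are less than~$k$. Write $\hth_J=P\,\hth_k(u)\,Q$, where $P$ and $Q$ are
the products of the other factors $\hth_b(w)$ with $b\geqslant k$ and $b<k$,
respectively. By Lemma~\ref{vac}, only $\theta_a$ and $T_{ab}$ with $a,b<k$
occur in $Qv$. By the same lemma,
\[
\hth_k(u)\,Qv=\lambda_k(u)\,\theta_k(u)\,Qv+(\text{terms with low monomials}).
\]
Expand $P$ in normal monomials, and write each of them as $P_+P_-$, where $P_+$
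has colours at least $k$ and $P_-$ is low. Let $U_-$ be the set of arguments of
$P_-$. By~\eqref{rule}, $P_-\theta_k(u)$ equals $f(u,U_-)\,\theta_k(u)P_-$ plus
a combination of products $\theta_k(w)\cdot(\text{a low monomial containing }u)$.

If a normal monomial with colours at least $k$ is followed by a low monomial,
then normal ordering takes place within the latter. So, apart from normal
monomials in which $u$ has colour less than $k$, the expression $\hth_Jv$ is
obtained from $PQv=\hth_{J'}v$ by replacing each $P_+P_-$ with
\[
\lambda_k(u)\,f(u,U_-)\;P_+\,\theta_k(u)\,P_-.
\]
In these terms $u$ has colour $k$. Hence $\T_{K,J}v=0$ if $K(u)>k$. If $K(u)=k$,
a term contributes to $\theta_K$ only when
$U_-=\{w: K(w)<k\leqslant J(w)\}$, which gives the formula.
\end{proof}

For a partition $t=r\sqcup s$, let $I_s$ be the colouring equal to $I$ on $r$ and
to $I+1$ on $s$. Removing variables one at a time by Lemma~\ref{red}, and then
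using Proposition~\ref{minor}, we obtain
\begin{align}
\T_{I_s,I+1}\,v&=\prod_{a=1}^{N-1}\lambda_{a+1}(s^a)\,f(s^a,r^a)\;\B(r)v,
\label{up}\\
\T_{I,I_s}\,v&=Z(r;s)\prod_{a=1}^{N-1}\lambda_a(r^a)\;\B(s)v.\label{down}
\end{align}

\section{Proofs of Theorems \ref{last} and \ref{first}}\label{s:rec}

We first prove a formula for an arbitrary weight singular vector. Formulae of
this kind were obtained by the method of currents in~\cite{KP,OPS}.

Put $m=\xi^{N-1}$. For each colouring $M\colon t^{N-1}\to\{1,\dots,N-1\}$, choose
an enumeration $s^{N-1}_1,\dots,s^{N-1}_m$ of $t^{N-1}$ such that the colours
$M_j=M(s^{N-1}_j)$ are nondecreasing. Put $\eta^a=\#\{j: M_j\leqslant a\}$.

\begin{prop}\label{Laplace}
For any weight singular vector $v$,
\begin{multline}\label{univ}
\B(t)v=\sum_M\ \sum_{s^1,\dots,s^{N-2}}F_M\,X(s)\,Z(r;s)
\prod_{a=1}^{N-2}\bigl(W(s^a)\,f(s^a,r^a)\,\mu_{a+1}(s^a)\bigr)\\
\times T_{M_1N}(s^{N-1}_1)\cdots T_{M_mN}(s^{N-1}_m)\,\B(r)v.
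\end{multline}
Here $s^a$ runs over the sequences of $\eta^a$ distinct elements of $t^a$, and
$r=t\setminus s$. For fixed $M$ and $r$, the total scalar coefficient does not
depend on the chosen enumeration of $t^{N-1}$.
\end{prop}

\begin{proof}
Let $\dot t=t\setminus t^{N-1}$, and let $\dot I$ be the restriction of $I$ to
$\dot t$. Since $\hth_{I+1}=\hth_N(t^{N-1})\,\hth_{\dot I+1}$,
Proposition~\ref{minor} gives the Laplace expansion
\begin{equation}\label{Lap}
\B(t)v=\sum_{M,K}c_{M,K}\;\T_{M,N}\,\T_{K,\dot I+1}\,v.
\end{equation}
Here $M$ and $K$ are colourings of $t^{N-1}$ and $\dot t$, and $c_{M,K}$ is the
coefficient of $\theta_I$ in $\theta_M\theta_K$. In a nonzero term,
$K\leqslant\dot I+1$ by Lemma~\ref{red}, and $K\geqslant\dot I$ by~(a). So $K$
equals $I+1$ on some subsets $s^a\subset t^a$, $a\leqslant N-2$, and equals $I$
on the rest $r$ of $\dot t$. Also, $M$ does not take the value $N$, because $I$
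does not. The two minors in~\eqref{Lap} are given by~\eqref{col}
and~\eqref{up}, and it remains to find $c_{M,K}$.

Insert the letters $\theta_{M_j}(s^{N-1}_j)$ into $\theta_K$ in the order
$j=1,\dots,m$. By~(a), we may discard any term in which a variable has received a
colour less than its type. Thus the block of colour $b+1$ always consists of
variables of types $b+1$ and $b$.

The $j$-th letter has to cross the blocks of colours $N-1,\dots,M_j+1$. It
reaches the first of them with an argument of type $N-1$. Suppose that it reaches
the block of colour $b+1$ with an argument $s^{b+1}_j$ of type $b+1$. The
argument with which it leaves will end up with a colour at most $b$, so this
argument must have type $b$. Hence the letter leaves $s^{b+1}_j$ in the block and
takes away an element of $s^b$, which we name $s^b_j$. In the end it joins the
block of colour $M_j$ with an argument of type $M_j$.

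The letters that cross the block of colour $b+1$ are those with
$j\leqslant\eta^b$. The final monomial is $\theta_I$ exactly when they take away
all of $s^b$, for every $b$. So $c_{M,K}$ is a sum over all enumerations
$s^b_1,\dots,s^b_{\eta^b}$ of the sets $s^b$, $b\leqslant N-2$. When the $j$-th
letter arrives, the block of colour $b+1$ consists of
\[
r^{b+1},\qquad s^{b+1}_i\ \text{ with } i<j,\qquad
s^b_i\ \text{ with } i\geqslant j.
\]
By Lemma~\ref{block}, the crossing contributes the factor
\[
\frac{\gamma(s^b_j)}{s^{b+1}_j-s^b_j}\;f(r^{b+1},s^b_j)\;
\prod_{i<j}f(s^{b+1}_i,s^b_j)\;\prod_{i>j}f(s^b_i,s^b_j).
\]
The product over all $b$ and $j$ is
$X(s)\,Z(r;s)\prod_{b=1}^{N-2}\gamma(s^b)W(s^b)$. This proves~\eqref{univ}. The
last claim holds because $c_{M,K}$ is defined without any enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{last}]
In $V(x)$, relation~\eqref{TT} with $b=d=N$ and $a<c<N$ becomes, by~\eqref{ev},
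\[
e_{Na}e_{Nc}=\Bigl(f(u,w)-\frac{\gamma(u)}{u-w}\Bigr)e_{Nc}e_{Na}
=q^{-1}e_{Nc}e_{Na}.
\]
So the product of the series $T_{M_jN}$ in~\eqref{univ} acts as
\[
\kappa(t^{N-1})\prod_{a=1}^{N-2}q^{\eta^a(\eta^a-\eta^{a+1})}\;
e_{N,N-1}^{\eta^{N-1}-\eta^{N-2}}\cdots e_{N2}^{\eta^2-\eta^1}e_{N1}^{\eta^1}.
\]
The series $\B(r)$ is given by the first line of~\eqref{emb}.

It remains to change notation. The inner sum in~\eqref{univ} does not depend on
the enumerations of the sets $r^a$ and $M^{-1}(a)$. For each of these sets, with
$k$ elements say, multiply by the sum of $W/[k]!$ over its enumerations, which is
$1$ by~\eqref{k!}. We have
\[
W(r^a)\,f(s^a,r^a)\,W(s^a)=W(r^a,s^a),\qquad
F_M\prod_{a}W\bigl(M^{-1}(a)\bigr)=W(s^{N-1}).
\]
The sum now runs over $\eta$ and over all enumerations $(r^a,s^a)$ of every
$t^a$, with the weight $\prod_aW(r^a,s^a)$. This is the symmetrization $\Symb$ in
the theorem, and the factorials are the ones stated.
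\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
The preceding proof used only~\eqref{RTT}, the weight singularity of $v$, and the
form~\eqref{ev} of the action. We apply it to a reflected matrix.

Let $a'=N+1-a$, and let $\tau$ be the antiautomorphism $E_{ab}\mapsto E_{b'a'}$
of the matrix algebra. It preserves the trace, and $\tau\otimes\tau$ fixes
$R(u,w)$. Applying $\tau\otimes\tau$ to~\eqref{RTT}, we see that the series
$\widetilde T_{ab}(u)=T_{b'a'}(u)$ satisfy~\eqref{RTT} with
$\widetilde R(u,w)=R^{(21)}(w,u)$. This is the $R$-matrix with $h,q$ replaced by
$-h,q^{-1}$, so that
\[
\widetilde f(u,w)=f(w,u),\qquad \widetilde\gamma(u)=-\gamma(u).
\]
The vector $v$ is weight singular for $\widetilde T$, with
$\widetilde\mu_a=-\mu_{a'}$, and~\eqref{ev} holds with
$\widetilde e_{Na}=e_{a'1}$.

Let $\tilde t$ be the list $t$ read backwards:
$\tilde t^{\,a}_i=t^{N-a}_{\xi^{N-a}+1-i}$. By~\eqref{RTT},
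\[
T^{(1)}(u_1)\cdots T^{(n)}(u_n)\,\mathbb R=
\mathbb R\,T^{(n)}(u_n)\cdots T^{(1)}(u_1).
\]
Substitute this in~\eqref{B} and apply $\tau$ in every tensor factor. Since
$\mathbb R$ and $\mathbb E$ have scalar entries, the trace becomes
\[
\tr\bigl(\widetilde T^{(n)}(u_n)\cdots\widetilde T^{(1)}(u_1)\,
\mathbb R^\tau\,\mathbb E^\tau\bigr).
\]
Here $\mathbb R^\tau$ is the product of the matrices
$\widetilde R^{(ij)}(u_i,u_j)$, $i<j$, in the reversed order, and
$\tau(E_{a+1,a})=E_{N-a+1,N-a}$. After numbering the tensor factors backwards and
transposing commuting factors of $\mathbb R^\tau$, this is the trace~\eqref{B}
for $\widetilde T$ and $\tilde t$. Also $\widetilde W(\tilde t^{\,a})=W(t^{N-a})$.
Hence $\widetilde\B(\tilde t)=\B(t)$, and the same holds for every
subcollection.

Now write Theorem~\ref{last} for $\widetilde\B(\tilde t)v$, with
$\tilde\eta^a=\eta^{N-a}$. Its subcollections $\tilde s$ and $\tilde r$ are
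$s=t_{[\eta]}$ and $r=t_{(\eta,\xi]}$ read backwards, and its symmetrization is
$\Symb$. With $\varepsilon=(-1)^{\eta^2+\dots+\eta^{N-1}}$, the definitions give
\[
\widetilde X(\tilde s)=\varepsilon\,Y(s),\qquad
\widetilde Z(\tilde r;\tilde s)=Z(s;r),\qquad
\prod_{a=1}^{N-2}\widetilde\mu_{a+1}(\tilde s^{\,a})
=\varepsilon\prod_{a=2}^{N-1}\mu_a(s^a).
\]
The factorials are invariant under $q\mapsto q^{-1}$. The power of $q$ and the
monomial in the $\widetilde e_{Na}$ turn into those of Theorem~\ref{first}.
Finally, $\widetilde\B(\tilde r)=\B(r)$ is given by the second line
of~\eqref{emb}.
\end{proof}

\section{Proof of Theorem \ref{tensor}}\label{s:ten}

The coproduct takes $\hth_b(u)$ to
$\sum_c\bigl(\sum_a\theta_a(u)(1\otimes T_{ac}(u))\bigr)(T_{cb}(u)\otimes1)$.
The inner sums satisfy~\eqref{ZF} and commute with $\mathcal A\otimes1$. Using
the definition of minors twice, we get the Cauchy--Binet formula
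\[
\Delta\,\T_{I,I+1}=\sum_K\T_{K,I+1}\otimes\T_{I,K}.
\]
Apply it to $v'\otimes v''$. By Lemma~\ref{red}, only the colourings with
$I\leqslant K\leqslant I+1$ contribute, that is, $K=I_s$ for a subset
$s\subset t$. Formulae~\eqref{up} and~\eqref{down} give
\begin{equation}\label{cop}
\B(t)(v'\otimes v'')=\sum_{t=r\sqcup s}Z(r;s)\prod_{a=1}^{N-1}
\bigl(f(s^a,r^a)\,\lambda'_{a+1}(s^a)\,\lambda''_a(r^a)\bigr)\;
\B(r)v'\otimes\B(s)v''.
\end{equation}
Applying~\eqref{k!} to the sets $r^a$ and $s^a$, as in the proof of
Theorem~\ref{last}, turns~\eqref{cop} into the stated formula.\qed

\begin{thebibliography}{99}

\bibitem{AO} Aganagic M., Okounkov A., Quasimap counts and Bethe eigenfunctions,
arXiv:1704.08746.

\bibitem{ABFR} Albert T.-D., Boos H., Flume R., Ruhlig K., Resolution of the
nested hierarchy for rational $sl(n)$ models, arXiv:nlin/0002027.

\bibitem{F} Faddeev L.D., Quantum completely integrable models in field theory,
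\emph{Soviet Sci. Rev. Sect.~C} \textbf{1} (1980), 107--155.

\bibitem{GMS} Gerrard A.J., Motegi K., Sakai K., Multiple commutation relations
of the quantum affine algebra $U_q(\widehat{\gl}_N)$, nested Bethe vector and the
Gelfand--Tsetlin basis, arXiv:2510.21233.

\bibitem{HLPRS} Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E.,
Slavnov N.A., Scalar products and norm of Bethe vectors for integrable models
based on $U_q(\widehat{\gl}_n)$, arXiv:1711.03867.

\bibitem{KP} Khoroshkin S., Pakuliak S., A computation of an universal weight
function for the quantum affine algebra $U_q(\widehat{\gl}_N)$, arXiv:0711.2819.

\bibitem{KBI} Korepin V.E., Bogoliubov N.M., Izergin A.G., Quantum inverse
scattering method and correlation functions, Cambridge University Press, 1993.

\bibitem{KT1} Kosmakov M., Tarasov V., New combinatorial formulae for nested
Bethe vectors, \emph{SIGMA} \textbf{21} (2025), 060, arXiv:2312.00980.

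\bibitem{KT2} Kosmakov M., Tarasov V., New combinatorial formulae for nested
Bethe vectors~II, \emph{Lett. Math. Phys.} \textbf{115} (2025), 12,
arXiv:2402.15717.

\bibitem{KR} Kulish P.P., Reshetikhin N.Yu., Diagonalisation of $GL(N)$ invariant
transfer matrices and quantum $N$-wave system (Lee model), \emph{J.~Phys.~A}
\textbf{16} (1983), L591--L596.

\bibitem{LP} Liashyk A., Pakuliak S.Z., Recurrence relations for off-shell Bethe
vectors in trigonometric integrable models, arXiv:2109.07528.

\bibitem{LPR} Liashyk A., Pakuliak S., Ragoucy E., Rectangular recurrence
relations in $\gl_n$ and $\mathfrak o_{2n+1}$ invariant integrable models,
arXiv:2412.05224.

\bibitem{MS} Maillet J.M., Sanchez de Santos J., Drinfel'd twists and algebraic
Bethe ansatz, arXiv:q-alg/9612012.

\bibitem{M} Manin Yu.I., Quantum groups and noncommutative geometry, Centre de
Recherches Math\'ematiques, Montr\'eal, 1988.

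\bibitem{OPS} Oskin A., Pakuliak S., Silantyev A., On the universal weight
function for the quantum affine algebra $U_q(\widehat{\gl}_N)$, arXiv:0711.2821.

\bibitem{PRS} Pakuliak S., Ragoucy E., Slavnov N.A., Bethe vectors of quantum
integrable models based on $U_q(\widehat{\gl}_N)$, arXiv:1310.3253.

\bibitem{TV1} Tarasov V., Varchenko A., Jackson integral representations for
solutions of the quantized Knizhnik--Zamolodchikov equation,
\emph{St.~Petersburg Math.~J.} \textbf{6} (1995), 275--313.

\bibitem{TV} Tarasov V., Varchenko A., Combinatorial formulae for nested Bethe
vectors, \emph{SIGMA} \textbf{9} (2013), 048, arXiv:math/0702277.

\bibitem{ZZ} Zamolodchikov A.B., Zamolodchikov Al.B., Factorized $S$-matrices in
two dimensions as the exact solutions of certain relativistic quantum field
theory models, \emph{Ann. Physics} \textbf{120} (1979), 253--291.

\end{thebibliography}

\end{document}
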